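\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\rank}{rank}

\title{Augmentations and the meridional rank of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

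\begin{abstract}
We construct the net rank of a knot. It is a lower bound for the meridional rank, modelled on the dimension of an augmentation representation, and it obeys both of Schubert's lower bounds for the bridge number. We deduce that meridional rank equals bridge number for every knot obtained from torus knots and knots of bridge number two or three by connected sums and by satellite operations with braid or two-bridge patterns.
\end{abstract}

\maketitle

\section{Introduction}

A meridian of a knot is a loop which encircles it once. The least number of meridians that generate the knot group is the meridional rank $\mr(K)$. The least number of local maxima of a height function on the knot is the bridge number $b(K)$. One meridian at each maximum is enough to generate, so $\mr(K)\leq b(K)$. Cappell and Shaneson asked whether equality always holds \cite[Problem 1.11]{Ki}.

The two basic facts about the bridge number are due to Schubert \cite{Sch}. If $P$ is a pattern of wrapping number $w(P)$ and $K$ is a nontrivial knot, then
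$$b(P(K))\geq w(P)\,b(K),\qquad b(K_1\# K_2)=b(K_1)+b(K_2)-1.$$
Neither is known for the meridional rank. As a result, the question has been answered only for special patterns, even when the companion is a trefoil.

Lower bounds for $\mr(K)$ come from augmentations of the cord algebra. Gao \cite{Ga}, extending work of Cornwell \cite{Co2}, arranges the values of an augmentation $\epsilon$ in a matrix and lets the group act on its columns by inserting loops into cords. Each meridian moves vectors only in the direction of one column, so the rank of the matrix, written $\rank\epsilon$, is at most $\mr(K)$. To apply this to a satellite one has to find an augmentation of the satellite, which is a new problem for every pattern. We avoid that problem by keeping only the rules obeyed by the dimensions of spans of columns. These rules define the \textit{net rank}.

\begin{thm}\label{IntroA}
There is a knot invariant $\nr(K)\leq \mr(K)$ with the following properties.

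(Theorem \ref{AugBound}) If $\epsilon$ is an admissible augmentation of $K$, then $\nr(K)\geq\rank\epsilon$.

(Theorem \ref{Satellite}) For every pattern $P$ and every nontrivial knot $K$,
$$\nr(P(K))\geq w(P)\,\nr(K).$$

(Theorem \ref{Sum}) For all knots $K_1,K_2$,
$$\nr(K_1\# K_2)\geq \nr(K_1)+\nr(K_2)-1.$$
\end{thm}

Admissibility is defined in Definition \ref{Admissible}. The guiding principle is to count columns instead of generators. Two subgroups with a common meridian have a common column, and it is counted once. A subgroup containing a longitude generically sees the column of the corresponding meridian, so adding that meridian costs nothing. A count of generators has no evident reason to behave in either way, and these are the two properties we need in order to cut a knot exterior along a torus or an annulus.

Call $K$ \textit{sharp} if $\nr(K)=b(K)$. A sharp knot satisfies $\mr(K)=b(K)$. Call $P$ a \textit{plat pattern} if some meridian disk realizing $w(P)$ cuts it into a trivial tangle. Closed braids are plat patterns. So are all patterns coming from two-bridge links, such as the Whitehead and Mazur patterns.

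\begin{thm}\label{IntroB}
The following knots are sharp.
\begin{itemize}
\item (Theorem \ref{AugBound}, Examples \ref{Torus} and \ref{Pretzel}) Knots with an admissible augmentation of rank $b(K)$, among them all torus knots.
\item (Proposition \ref{Small}) Knots with $b(K)\leq 3$.
\item (Proposition \ref{Closure}) Connected sums of sharp knots, and satellites of nontrivial sharp knots with any plat pattern and any framing.
\end{itemize}
\end{thm}

\begin{cor}\label{IntroC}\leavevmode
\begin{enumerate}
\item The equality $\mr=b$ holds for every knot obtained from nontrivial torus knots and knots of bridge number two or three by any sequence of connected sums and satellite operations with plat patterns. In particular it holds for all satellite knots of tunnel number one.
\item For every pattern $P$ and every nontrivial knot $K$,
$$\mr(P(K))\geq w(P)\min\{b(K),3\}.$$
\item The equality $\mr=b$ holds for every non-hyperbolic knot with $\mr\leq 3$ or $b\leq 4$.
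\end{enumerate}
\end{cor}

We compare these statements with earlier work. The equality $\mr=b$ is known for torus knots \cite{RZ}, Montesinos links \cite{BZie}, knots of meridional rank two \cite{BZim}, and many links with Coxeter quotients \cite{BBK}. For satellites, Cornwell and Hemminger \cite{CH} used augmentations to treat certain braid patterns. Boileau, Dutra, Jang and Weidmann \cite{BDJW} treated knots whose exterior is a graph manifold, as well as braid satellites of companions satisfying a tameness condition. Dutra \cite{Du} treated Whitehead doubles of prime algebraically tame knots. Most recently Gao, Gu, Li and Wang \cite{GGLW} treated iterated Whitehead doubles, by constructing representations of the double from those of the companion. Each of these satellite results uses the structure of a particular kind of pattern. Theorem \ref{IntroA} makes no assumption on the pattern, and we know of no earlier bound for the meridional rank in terms of the wrapping number of an arbitrary one.

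Several tools are borrowed. Folds of trees are due to Stallings and to Bestvina and Feighn \cite{St,BF}. They were applied to meridional rank in \cite{BDJW,Du}, and our treatment of three-bridge knots is close to the discussion of tameness there. Lemma \ref{Cocycle} adapts an argument of Peterson and Thom \cite{PT}. The name of the invariant is suggested by the net extent of Taylor and Tomova \cite{TT}.

We do not answer the question of Cappell and Shaneson for all knots. Schubert's inequalities for $\mr$ itself follow from our results only when the companion, or each summand, has $\nr=\mr$.

The net rank is defined in Section \ref{Sec:Net}, where it is compared with augmentations. Section \ref{Sec:Trees} recalls what we need about groups acting on trees, and Section \ref{Sec:Properties} proves the remaining statements.

\section{Net rank}\label{Sec:Net}

In this section we assign costs to subgroups generated by meridians. We show that a subgroup of small cost cannot contain certain peripheral elements, and then we bound costs from below by augmentations.

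\subsection{Knots and patterns}

Knots are oriented, and $g(K)$ is the genus. A \textit{pattern} is a knot $P$ in a solid torus $V$ which does not lie in a ball. Its \textit{wrapping number} $w(P)\geq 1$ is the least number of points in which it meets a meridian disk of $V$ transversely. A \textit{satellite} $P(K)$ is the image of $P$ under an identification of $V$ with a tubular neighborhood of $K$. The framing is arbitrary and is omitted from the notation.

Let $X$ be the exterior of a nontrivial knot in $S^3$, or of a pattern in $V$, and let $G=\pi_1(X)$. Then $X$ is irreducible and its boundary consists of incompressible tori. A \textit{cusp} is a boundary component $c$ of the universal cover of $X$. Its stabilizer is a peripheral subgroup $Q_c\cong\bbZ^2$. A cusp is \textit{unmarked} if it lies over $\partial V$, and \textit{marked} otherwise. A marked cusp has an oriented meridian $m_c\in Q_c$. By a \textit{meridian} we always mean one of the elements $m_c$.

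\subsection{Cost}

\begin{defn}\label{Cost}
The relation ``the subgroup $H\leq G$ \textit{has cost} $s$'' is the smallest one satisfying the following rules.
\begin{itemize}
\item[(R1)] The trivial group has cost $0$, and $\la m\ra$ has cost $1$ for every meridian $m$.
\item[(R2)] If $H,H'$ have costs $s,s'$, then $\la H,H'\ra$ has cost $s+s'$.
\item[(R3)] If $H,H'$ have costs $s,s'$ and contain a common meridian, then $\la H,H'\ra$ has cost $s+s'-1$.
\item[(R4)] If $H$ has cost $s$, and $c$ is a marked cusp with $H\cap Q_c\neq 1$, then $\la H,m_c\ra$ has cost $s$.
\end{itemize}
The \textit{net rank} $\nr(K)$ of a nontrivial knot is the least cost of its group. The net rank of the unknot is $1$.
\end{defn}

A subgroup may have several costs. Costs are invariant under conjugation. A subgroup with a cost is generated by finitely many meridians, and only the trivial group has cost $0$. Rules (R1) and (R2) give
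$$\nr(K)\leq\mr(K)\leq b(K).$$

\begin{rmk}
A rule like (R4) is forced by the problem. Let $m,\ell$ be a meridian and a longitude of $K$. Suppose that $s$ meridians generate a subgroup $H$ with $\ell m^n\in H$ and $\la H,m\ra=G$. In the $n$-twisted Whitehead double, each meridian of $K$ is a product of two meridians or their inverses. The group of the pattern is generated by $\ell m^n$ and one more meridian. Hence the double has meridional rank at most $2s+1$.
\end{rmk}

\subsection{Peripheral elements}

The group $G$ is locally indicable \cite{Ho}, and the integral group ring of a locally indicable group embeds in a division ring \cite{JL}. Fix such an embedding $\bbZ G\subset D$. For $H\leq G$, let $Z^1(H)$ be the right $D$-vector space of maps $\phi:H\to D$ with $\phi(hh')=\phi(h)+h\phi(h')$.

\begin{lem}\label{Cocycle}
If $H$ has cost $s$, then $\dim_D Z^1(H)\leq s$.
\end{lem}
\begin{proof}
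We induct on the rules. A cocycle is determined by its values on generators, which settles (R1) and (R2).

For (R3), let $m$ be the common meridian. The space $Z^1(\la H,H'\ra)$ embeds in the kernel of
$$Z^1(H)\oplus Z^1(H')\to D,\qquad (\phi,\phi')\mapsto \phi(m)-\phi'(m).$$
This map is nonzero, as one sees from $\phi(h)=h-1$ and $\phi'=0$.

For (R4), let $1\neq p\in H\cap Q_c$. Since $p$ commutes with $m_c$, a cocycle on $\la H,m_c\ra$ satisfies $(p-1)\phi(m_c)=(m_c-1)\phi(p)$. The element $p-1$ is invertible in $D$, so $\phi$ is determined by its restriction to $H$.
\end{proof}

\begin{lem}\label{Peripheral}
Let $H$ have cost $s$, and let $c$ be a cusp with $H\cap Q_c\neq 1$. Suppose that either $c$ is unmarked or $m_c\notin H$. Then $H\cap Q_c$ is cyclic, and its generator is a product of at most $s$ elements $x^{\pm1}$, where each $x$ is a meridian lying in $H$.
\end{lem}
\begin{proof}
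Write $H=\la m_{c_1},\dots,m_{c_k}\ra$, and let $X_H$ be the cover of $X$ with group $H$. The boundary components of $X_H$ correspond to $H$-orbits of cusps. Let $Z,Z_1,\dots,Z_k$ be the components given by $c,c_1,\dots,c_k$. Each is an open annulus or a torus. By hypothesis $Z$ differs from every $Z_i$. The meridian lifts to a simple closed curve on each $Z_i$.

Let $F$ consist of one compact annular core in each of these components which is an annulus, together with those which are tori. By the relative core theorem \cite{Mc}, there is a compact connected submanifold $C\subset X_H$ such that $\pi_1(C)\to H$ is an isomorphism and $C\cap\partial X_H=F$. Cap off any spheres in $\partial C$ with balls.

Since $\partial C\neq\emptyset$, the manifold $C$ is homotopy equivalent to a presentation complex for $H$. Each relator imposes one linear condition on the values of a cocycle at the generators. Thus $\dim_D Z^1(H)\geq 1-\chi(C)$, and Lemma \ref{Cocycle} gives
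\begin{equation}\label{Euler}
-\chi(C)\leq s-1.
\end{equation}

Attach a $2$-handle to $C$ along each annulus of $F$ lying in some $Z_i$, and fill each torus $Z_i$ along the meridian. Call the result $\hat C$, and let $a$ be the number of $2$-handles. All generators of $H$ have been killed, so $\hat C$ is simply connected. Its boundary therefore consists of spheres $\Sigma_1,\dots,\Sigma_r$. The surface $F\cap Z$ lies in one of them, say $\Sigma_1$. So $Z$ is an annulus and $H\cap Q_c$ is cyclic.

Each $2$-handle meets $\partial\hat C$ in two disks. Let $n_j$ be the number of these disks on $\Sigma_j$. We have $n_j\neq0$ because $\partial C$ contains no sphere, and $n_j\neq 1$ because meridians are nontrivial in $H$. Since $r=\chi(\hat C)=\chi(C)+a$, inequality (\ref{Euler}) gives
$$\sum_{j=1}^r(n_j-2)=2a-2r\leq 2s-2.$$
All terms on the left are nonnegative, so $n_1\leq 2s$. The core curve of $F\cap Z$ divides $\Sigma_1$ into two halves, one of which contains at most $s$ of the disks. Removing them from that half leaves a planar surface in $C$, which exhibits the required product.
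\end{proof}

We draw one consequence for patterns and one for knots.

\begin{prop}\label{Wrapping}
Let $X$ be the exterior of a pattern $P$. If $H$ has cost $s$ and $H\cap Q_c\neq1$ for an unmarked cusp $c$, then $s\geq w(P)$.
\end{prop}
\begin{proof}
By Lemma \ref{Peripheral}, an essential loop on $\partial V$ bounds a singular disk in $V$ which meets $P$ in $n\leq s$ points. We may assume that these are transverse intersections at nonsingular points. We follow the tower proof of the loop theorem, as given in \cite[Theorem 3.1]{Ha}, and count intersections with the preimages of $P$.

At each level of the tower, a regular neighborhood of the lifted disk meets the preimage of $P$ in $n$ arcs. At the top level the boundary of this neighborhood consists of spheres, which meet the preimage of $P$ in $2n$ points altogether. The proof finds a simple closed curve on one of these spheres that projects to an essential loop on $\partial V$. It bounds two disks on the sphere. We choose one with at most $n$ of the points and push its interior inwards.

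At each step down the tower, an embedded disk projects to an immersed disk whose only singularities are double curves and arcs. In general position these miss the preimage of $P$. They are removed by cutting and pasting, and each such modification uses every piece of the old disk at most once. Hence the number of intersection points never increases. We end with an embedded disk in $V$ which has essential boundary and meets $P$ at most $s$ times. It is a meridian disk.
\end{proof}

\begin{prop}\label{Genus}
Let $X$ be the exterior of a nontrivial knot $K$, and let $H$ have cost $s<2g(K)$. If $m_c\notin H$, then $H\cap Q_c\subset\la m_c\ra$.
\end{prop}
\begin{proof}
Otherwise $H\cap Q_c$ is generated by an element with longitudinal coordinate $a\neq0$. Lemma \ref{Peripheral} gives a map $(S,\partial S)\to(X,\partial X)$ of a planar surface, taking one boundary circle to this element and the others, at most $s$ in number, to meridians or their inverses. It represents $a$ times a generator of $H_2(X,\partial X)$. The Thurston norm equals the norm defined by singular surfaces \cite[Corollary 6.18]{Gab}. Hence $|a|(2g(K)-1)\leq s-1$, a contradiction.
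\end{proof}

\subsection{Augmentation representation}

Let $K$ be a nontrivial knot with group $G$, meridian $m$ and longitude $\ell$. We use the description of the cord algebra by based loops \cite{Ng}. An \textit{augmentation} consists of numbers $\lambda,\mu\in\bbC^*$ and a function $\epsilon:G\to\bbC$ satisfying
\begin{gather*}
\epsilon(1)=1-\mu,\qquad \epsilon(mh)=\epsilon(hm)=\mu\,\epsilon(h),\qquad \epsilon(\ell h)=\epsilon(h\ell)=\lambda\,\epsilon(h),\\
\epsilon(hh')=\epsilon(hmh')+\epsilon(h)\epsilon(h').
\end{gather*}
We assume $\mu\neq1$. For $u\in G$, the \textit{column} $R_u$ is the function $\alpha\mapsto\epsilon(\alpha u)$ on $G$. Let $V_\epsilon$ be the span of the columns, and put $\rank\epsilon=\dim V_\epsilon$. The next lemma is the knot case of the construction of \cite{Co2,Ga}. We include the proof.

\begin{lem}\label{AugRep}
The formula $\rho(h)R_u=R_{hu}$ defines a representation of $G$ on $V_\epsilon$. The image of $1-\rho(umu^{-1})$ is the line spanned by $R_u$, and
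$$\rho(u\ell^am^bu^{-1})R_u=\lambda^a\mu^bR_u.$$
\end{lem}
\begin{proof}
The formula is the restriction to $V_\epsilon$ of the action of $G$ on functions by right translation. The relations give $(1-\rho(m))R_h=\epsilon(h)R_1$, as well as $\rho(m)R_1=\mu R_1$ and $\rho(\ell)R_1=\lambda R_1$. Also $R_1(1)=\epsilon(1)\neq0$. Now conjugate by $u$.
\end{proof}

\begin{defn}\label{Admissible}
An augmentation is \textit{admissible} if $\mu$ is not a root of unity and at least one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda^a\mu^b\neq1$ for all integers $(a,b)\neq(0,0)$;
\item[(ii)] $\rank\epsilon\leq 2g(K)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{AugBound}
If $\epsilon$ is admissible, then $\nr(K)\geq\rank\epsilon$.
\end{thm}
\begin{proof}
For $H\leq G$, let $U(H)\subset V_\epsilon$ be the sum of the images of $\rho(h)-1$ over $h\in H$. The identity $hh'-1=(h-1)h'+(h'-1)$ gives $U(\la H,H'\ra)=U(H)+U(H')$. By Lemma \ref{AugRep}, $U(\la umu^{-1}\ra)=\bbC R_u$, and so $U(G)=V_\epsilon$.

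We claim that $\dim U(H)\leq s$ whenever $H$ has cost $s$, where in case (ii) we assume $s<2g(K)$. No rule produces a cost smaller than one of its inputs, so we may induct on the rules. Rules (R1) and (R2) are clear. In (R3), both $U(H)$ and $U(H')$ contain the column of the common meridian.

In (R4) we may assume $m_c\notin H$. Write $Q_c=u\la m,\ell\ra u^{-1}$ and $m_c=umu^{-1}$, and let $p=u\ell^am^bu^{-1}$ be a nontrivial element of $H\cap Q_c$. In case (ii), Proposition \ref{Genus} gives $a=0$. So in both cases $\lambda^a\mu^b\neq1$. Since $(\rho(p)-1)R_u=(\lambda^a\mu^b-1)R_u$, the column $R_u$ already lies in $U(H)$. Thus $U(\la H,m_c\ra)=U(H)$, proving the claim.

If $\nr(K)<\rank\epsilon$, the claim applies to $H=G$ and gives a contradiction.
\end{proof}

Examples come from representations, as in \cite{Ng}. Suppose $\rho:G\to GL_n(\bbC)$ satisfies $1-\rho(m)=v\otimes\varphi$ for a vector $v$ and a covector $\varphi$ with $\varphi(v)\neq0$. Then $\epsilon(h)=\varphi(\rho(h)v)$ is an augmentation with $\mu=\det\rho(m)$. Its rank is $n$ if the translates of $v$ span $\bbC^n$ and those of $\varphi$ span the dual. This holds when $\rho$ is irreducible.

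\begin{eg}\label{Torus}
Let $K$ be the $(p,q)$-torus knot, $2\leq p<q$. Augmentations of rank $p$ were found in \cite{Co1}; here is a construction by hypergeometric groups \cite{BH}. We have $G=\la x,y\mid x^p=y^q\ra$ and $m=x^ay^{-b}$, where $aq-bp=1$.

Let $\tau$ be transcendental. Send $x$ to a matrix with eigenvalues $\tau^q\zeta$, where $\zeta$ runs over the $p$-th roots of unity. Send $y$ to a matrix with eigenvalues $\tau^p\xi$, where $\xi$ runs over $p$ distinct $q$-th roots of unity. Each of $x^a,y^b$ has distinct eigenvalues. So we may conjugate the two matrices separately until $x^a$ and $y^b$ are companion matrices. Then $x^a-y^b$ has rank one, and so does $1-m$.

Given an invariant subspace, $x^a-y^b$ vanishes either on it or on the quotient. As $x^a$ and $y^b$ have no common eigenvalue, the representation is irreducible. Finally $\mu$ is $\tau^p$ times a root of unity, and $p\leq(p-1)(q-1)=2g(K)$. The augmentation is admissible, and $b(K)\leq p$. Hence $K$ is sharp, and so is its mirror image.
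\end{eg}

\begin{eg}\label{Pretzel}
Let $n\geq4$ be even, and let $K$ be the pretzel knot with columns of $q_1,\dots,q_n\geq2$ crossings, exactly one $q_i$ being even. The two strands of each column are oriented in the same direction. Label the top and bottom arcs between columns $i$ and $i+1$ by $\sigma_i$, with indices modulo $n$. This labelling satisfies the Wirtinger relations provided $\sigma_{i-1},\sigma_i$ satisfy the braid relation of length $q_i$ for each $i$; compare \cite{BBK}.

These relations hold in the reflection representation of the Hecke algebra \cite{CIK}. It is given by $\sigma_i(e_j)=e_j-C_{ij}e_i$, where
$$C_{ii}=1+\tau^2,\qquad C_{i-1,i}=C_{i,i-1}=-2\tau\cos(\pi/q_i),$$
and the other entries vanish. At $\tau=0$ we have $\det C=1$, so $\det C\neq0$ for transcendental $\tau$. We get an augmentation of rank $n$ with $\mu=-\tau^2$. The diagram is alternating with $n$ Seifert circles, so $2g(K)=\sum q_i-n+1\geq n$. Since $b(K)\leq n$, the knot is sharp.
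\end{eg}

\section{A Bass--Serre digression}\label{Sec:Trees}

The groups of satellites and of connected sums are amalgamated products. We will compare costs in such a group with costs in its factors, using the action on the Bass--Serre tree. The material in this section is standard \cite{Ba,BF,St}.

Let a group $G$ act without inversions on a tree $\cT$.

\begin{defn}
A \textit{diagram} $\cD$ consists of a finite nonempty tree $Y$, a map $f:Y\to\cT$ taking vertices to vertices and edges to edges, and a subgroup $H_y\leq G_y$ for each vertex $y$. Here $G_y$ and $G_e$ denote the stabilizers of $f(y)$ and $f(e)$. Let $H_\cD$ be the group generated by all $H_y$, and let $S_\cD=H_\cD\cdot f(Y)$. The diagram is \textit{folded} if
\begin{itemize}
\item[(F1)] $H_y\cap G_e=H_z\cap G_e$ for every edge $e=yz$;
\item[(F2)] distinct edges at a vertex $y$ have images in distinct $H_y$-orbits.
\end{itemize}
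\end{defn}

The set $S_\cD$ is a subtree, since each $H_y$ fixes a point of $f(Y)$.

\begin{lem}\label{Folded}
If $\cD$ is folded, then $H_\cD\cap G_y=H_y$ for every vertex $y$, and $f$ induces an isomorphism $Y\cong H_\cD\backslash S_\cD$.
\end{lem}
\begin{proof}
By (F1), the groups $H_y$ and $H_e=H_y\cap G_e$ form a tree of groups. Let $\Gamma$ be its fundamental group and $\tilde Y\supset Y$ its Bass--Serre tree. There is a surjection $\Gamma\to H_\cD$, and $f$ extends to an equivariant surjection $\tilde Y\to S_\cD$.

The edges of $\tilde Y$ at $y$ are indexed by $\bigsqcup_e H_y/H_e$. By (F2) and the definition of $H_e$, they have distinct images. A locally injective map of trees is injective. The kernel of $\Gamma\to H_\cD$ therefore acts trivially on $\tilde Y$, so it lies in a vertex group and is trivial. Thus $(\Gamma,\tilde Y)\cong(H_\cD,S_\cD)$, and both assertions follow.
\end{proof}

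We use three operations on diagrams.
\begin{itemize}
\item \textit{Translation} by $h\in H_\cD$ replaces $f$ by $hf$ and each $H_y$ by $hH_yh^{-1}$.
\item A \textit{fold} applies to distinct edges $e=yz$ and $e'=yz'$ with $f(e)=hf(e')$ for some $h\in H_y$. Translate by $h$ the component of $Y\setminus\{y\}$ containing $z'$. Then identify $e'$ with $e$ and $z'$ with $z$, and give $z$ the group $\la H_z,hH_{z'}h^{-1}\ra$.
\item Adding a \textit{blank path}, whose new vertices carry trivial groups, extends a diagram from a chosen vertex to any vertex of $\cT$, or joins chosen vertices of two diagrams. The path may backtrack in $\cT$.
\end{itemize}
Translations and folds change neither $H_\cD$ nor $S_\cD$.

\section{Properties of the net rank}\label{Sec:Properties}

\subsection{Satellites}

\begin{thm}\label{Satellite}
For every pattern $P$ and every nontrivial knot $K$,
$$\nr(P(K))\geq w(P)\,\nr(K).$$
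\end{thm}

Write $w=w(P)$. The group of $P(K)$ is $G=A*_TB$, where $A$ is the group of $K$, $B$ is the group of the pattern exterior, and $T=\pi_1(\partial V)$. Let $\cT$ be the Bass--Serre tree. Cusps and costs make sense in each vertex stabilizer, by conjugating to $A$ or $B$. A cusp of $G$ is a marked cusp at some $B$-vertex, with the same peripheral subgroup and meridian.

Let $M\in T$ be the meridian of $K$, and let $N$ be the kernel of $B\to\pi_1(V)$. Then $N$ contains all meridians of $P$, and
\begin{equation}\label{Kernel}
N\cap T=\la M\ra,\qquad B=NT.
\end{equation}
Let $M_e\in G_e$ and $N_z\leq G_z$ be the corresponding conjugates, for an edge $e$ and a $B$-vertex $z$. By (\ref{Kernel}), $N_z$ acts transitively on the edges of $\cT$ at $f(z)$. At the $A$-end of $e$, the group $G_e$ is the stabilizer of a cusp with meridian $M_e$. At the $B$-end it is the stabilizer of an unmarked cusp.

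\begin{defn}
A \textit{weighted diagram} is a diagram whose $B$-vertices are divided into \textit{passive} and \textit{active} ones, subject to the following.
\begin{itemize}
\item Each $A$-vertex or passive vertex $y$ has a label $s_y$, and $H_y$ has cost $s_y$ in $G_y$.
\item Each active vertex $z$ lies on exactly one edge $e=yz$. Moreover $M_e\in H_y$ and $H_z=N_z(H_y\cap G_e)$.
\end{itemize}
Its \textit{weight} is
$$|\cD|=w\sum_{y\ \text{an $A$-vertex}}s_y+\sum_{z\ \text{passive}}s_z.$$
\end{defn}

Whenever we enlarge the group of an $A$-vertex, we enlarge the groups of its active neighbors according to this definition. By (\ref{Kernel}), condition (F1) always holds on the edge of an active vertex.

Suppose $z$ is passive, and $e=yz$ is an edge with $M_e\in H_y$. We can then \textit{activate} $z$ along $e$. The group $H_z$ is generated by meridians, so we may enlarge it to $N_z$. Using $N_z$, fold all other edges at $z$ onto $e$. This merges the neighbors of $z$, and we add their labels by (R2). Now declare $z$ active. The weight drops by $s_z$, the number of edges does not increase, and $H_\cD$ and $S_\cD$ can only grow.

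\begin{lem}\label{Reduce}
Let $\cD$ be a weighted diagram and $x$ a vertex of $\cT$. There is a folded weighted diagram $\cD'$ with a vertex over $x$, such that $|\cD'|\leq|\cD|$ and $H_{\cD'}\supset H_\cD$.
\end{lem}
\begin{proof}
Consider the weighted diagrams $\cD'$ with $|\cD'|\leq|\cD|$, $H_{\cD'}\supset H_\cD$ and $x\in S_{\cD'}$. One is obtained by adding a blank path, with all labels $0$, at a vertex which is not active. Choose one that minimizes the number of edges plus the number of passive vertices.

Let $z$ be passive and let $e=yz$ be an edge. If $H_y\cap G_e\neq1$, then (R4) lets us add $M_e$ to $H_y$ without changing its label, and we can activate $z$. If $H_z\cap G_e\neq1$, then $s_z\geq w$ by Proposition \ref{Wrapping}. In that case we add $M_e$ to $H_y$, raise $s_y$ by one, and activate $z$. The weight changes by $w-s_z\leq0$. Both cases contradict minimality. So both intersections are trivial, and (F1) holds.

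Suppose (F2) fails for edges $e,e'$ at a vertex $y$. Then $y$ is not active. If $y$ is passive, the fold merges two $A$-vertices, and we add their labels. If $y$ is an $A$-vertex, then $H_y\cap G_e$ and $H_y\cap G_{e'}$ are conjugate. By the previous paragraph, the other ends of $e$ and $e'$ are both passive or both active. The fold merges them into one vertex of the same kind, and we add the labels if they are passive. In each case the weight is unchanged and an edge disappears, again a contradiction.

Thus $\cD'$ is folded. Since $x\in S_{\cD'}$, a translate of $\cD'$ has a vertex over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Satellite}]
We claim that a subgroup $H\leq G$ of cost $s$ lies in $H_\cD$ for some weighted diagram with $|\cD|\leq s$. We induct on the rules. Let $\cD,\cD'$ be diagrams for the subgroups $H,H'$ occurring in a rule.

(R1) Take a single passive vertex.

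(R2) Join $\cD$ and $\cD'$ by a blank path between vertices which are not active.

(R3) The common meridian $m$ is a meridian at some $B$-vertex $x$. By Lemma \ref{Reduce} we may assume that $\cD,\cD'$ are folded and have vertices $z,z'$ over $x$. By Lemma \ref{Folded}, $m\in H_z\cap H_{z'}$. Identify $z$ with $z'$. There are three cases.
\begin{itemize}
\item Both are passive. Give the new vertex the group $\la H_z,H_{z'}\ra$ and the label $s_z+s_{z'}-1$, by (R3) in $B$.
\item One of them, say $z$, is active with edge $e$, and $z'$ is passive. Regard the new vertex as $z'$ and activate it along $e$. Its group then contains both $H_z$ and $H_{z'}$. This saves $s_{z'}$, which is positive because $H_{z'}\neq1$.
\item Both are active, with edges $e,e'$. Fold $e'$ onto $e$ by an element of $N_z$. The two $A$-vertex groups being merged both contain $M_e$, so (R3) in $A$ saves $w$.
\end{itemize}
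In each case the resulting weighted diagram has weight at most $s+s'-1$, and its group contains $H$ and $H'$.

(R4) The cusp $c$ is a marked cusp at some $B$-vertex $x$. We may assume that $\cD$ is folded and has a vertex $z$ over $x$. By Lemma \ref{Folded}, $H_z\cap Q_c\neq1$. If $z$ is active, then $m_c\in N_z\subset H_\cD$ already. If $z$ is passive, add $m_c$ to $H_z$ by (R4) in $B$.

This proves the claim. Apply it to $H=G$ and $s=\nr(P(K))$. We may assume that $\cD$ is folded and has a vertex $y$ with $G_y=A$. Since $H_\cD=G$, Lemma \ref{Folded} gives $H_y=A$. Hence
$$\nr(P(K))\geq|\cD|\geq w\,s_y\geq w\,\nr(K).$$
\end{proof}

\subsection{Connected sums}

\begin{thm}\label{Sum}
For all knots $K_1,K_2$, we have $\nr(K_1\# K_2)\geq\nr(K_1)+\nr(K_2)-1$.
\end{thm}
\begin{proof}
We may assume both knots are nontrivial. Let $A_i$ be the group of $K_i$, with peripheral subgroup $\la m,\ell_i\ra$. The group of the sum is $G=A_1*_{\la m\ra}A_2$, with peripheral subgroup $\la m,\ell_1\ell_2\ra$. In the Bass--Serre tree $\cT$, let $e_0=x_1x_2$ be the edge whose ends have stabilizers $A_1,A_2$. Each edge stabilizer $G_e$ is generated by a unique conjugate $m_e$ of $m$, which is a meridian at both ends of the edge.

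In this proof a weighted diagram means the following. Each vertex $y$ has a label $s_y$ such that $H_y$ has cost $s_y$ in $G_y$. Some edges $e=yz$ are declared \textit{full}, and for these we require $m_e\in H_y\cap H_z$. The weight is $\sum s_y$ minus the number of full edges.

\smallskip
(1) Lemma \ref{Reduce} holds for these diagrams.

Argue as before, minimizing the number of edges plus the number of edges that are not full. Suppose $e=yz$ is not full and $H_y\cap G_e\neq1$. Add $m_e$ to $H_y$ by (R4), add it to $H_z$ while raising $s_z$ by one, and declare $e$ full. The weight is unchanged, contradicting minimality. So both intersections in (F1) are trivial when $e$ is not full, and both equal $G_e$ when it is.

It follows that two edges violating (F2) are both full or both not full. If they are not full, fold them and use (R2). If they are full, fold them and use (R3); the sum of the labels and the number of full edges each drop by one. Either way we contradict minimality.

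\smallskip
(2) A subgroup $H\leq G$ of cost $s$ lies in $H_\cD$ for some $\cD$ of weight at most $s$.

Rules (R1) and (R2) are treated as before. For (R3), the common meridian is a meridian at some vertex $x$ of $\cT$. Take folded diagrams with vertices over $x$. By Lemma \ref{Folded} both vertex groups contain that meridian. Identify the two vertices and use (R3) there.

For (R4), we may assume after conjugating that $Q_c=\la m,\ell_1\ell_2\ra$ and $m_c=m$. Let $1\neq p\in H\cap Q_c$, and let $\cD$ be folded with a vertex $y$ over $x_1$. If $p\in\la m\ra$, then $p\in H_y$, and we add $m$ to $H_y$ by (R4) in $A_1$.

Otherwise $p$ acts by a nontrivial translation on the line $L\subset\cT$ with consecutive edges
$$\dots,\ e_0,\ \ell_1e_0,\ \ell_1\ell_2e_0,\ \ell_1\ell_2\ell_1e_0,\ \dots$$
The axis $L$ lies in every $p$-invariant subtree, in particular in $S_\cD$. A period of $L$ projects to a closed edge path in the tree $H_\cD\backslash S_\cD\cong Y$, and this path must backtrack. So two consecutive edges of $L$ are related by an element $h\in H_\cD$. They have the form $ue_0$ and $u\ell_ie_0$ with $u\in\la\ell_1,\ell_2\ra$, and we may take
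$$h\in u\,\ell_i\la m\ra\,u^{-1}.$$
Thus $h$ is a nontrivial element of a peripheral subgroup at the vertex $ux_i$. The meridian of that subgroup is $umu^{-1}=m$. Translate $\cD$ so that it has a vertex $y'$ over $ux_i$. Then $h\in H_{y'}$ by Lemma \ref{Folded}, and (R4) adds $m$ to $H_{y'}$ without changing the weight.

\smallskip
(3) Apply (1) and (2) to $H=G$. We obtain a folded diagram of weight at most $\nr(K_1\#K_2)$ with $H_\cD=G$. Then $S_\cD=\cT$. By Lemma \ref{Folded}, $Y$ is a single edge and its vertex groups are conjugates of $A_1$ and $A_2$. Its weight is therefore at least $\nr(K_1)+\nr(K_2)-1$.
\end{proof}

\subsection{Small bridge number}

We use two known results. First, a knot whose group is generated by two meridians has bridge number at most two \cite{BZim}. Second, let a cusped orientable hyperbolic $3$-manifold contain an immersed totally geodesic thrice-punctured sphere. Then either the surface is embedded, or the manifold is the Whitehead link complement or a Dehn filling of one of its cusps \cite{Ag}.

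\begin{prop}\label{Small}
Every knot satisfies $\nr(K)\geq\min\{b(K),3\}$. Every non-hyperbolic knot satisfies $\nr(K)\geq\min\{b(K),4\}$.
\end{prop}
\begin{proof}
Let $K$ be nontrivial.

(1) A subgroup of cost $1$ is generated by one meridian. Hence $\nr(K)\geq2$.

We induct on the rules. By abelianizing, we see that the only meridian in $\la m_c\ra$ is $m_c$. This settles (R3). In (R4), let $H=\la x\ra$ and suppose $m_c\notin H$. Lemma \ref{Peripheral} gives $x\in Q_c$, and Proposition \ref{Genus} gives $x\in\la m_c\ra$. So $x=m_c$, a contradiction.

\smallskip
(2) If $K$ is hyperbolic and $b(K)\geq3$, then a subgroup of cost $2$ is generated by two meridians. Hence $\nr(K)\geq3$ by \cite{BZim}.

By (1), only (R4) needs an argument. Suppose $H$ has cost $2$, $H\cap Q_c\neq1$ and $m_c\notin H$. By Lemma \ref{Peripheral}, the generator of $H\cap Q_c$ is $x^{\pm1}$ or $x^{\pm1}y^{\pm1}$ for meridians $x,y\in H$. If it commutes with $x$, then these two parabolic elements have the same fixed point, and $x=m_c$. So $x$ and $y$ do not commute.

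Two non-commuting parabolic elements with parabolic product generate a conjugate of the level two congruence subgroup of $PSL_2(\bbZ)$. We obtain an immersed totally geodesic thrice-punctured sphere with two meridional ends. If it is embedded, its third end is meridional too. It then caps off to a sphere meeting $K$ transversely in three points, which is impossible. So by \cite{Ag} the exterior of $K$ is a filling of the Whitehead link. Its first homology is $\bbZ$, so the slope is $1/n$ and the filling is the exterior of a twist knot. Knots are determined by their complements \cite{GL}, so $b(K)\leq2$, a contradiction.

\smallskip
(3) By Thurston's theorem, a nontrivial knot which is not hyperbolic is a torus knot, a composite knot, or a satellite of a nontrivial knot with wrapping number at least $2$. Torus knots are sharp by Example \ref{Torus}. Satellites of the last kind have $\nr\geq4$ by (1) and Theorem \ref{Satellite}. Composite knots have $\nr\geq3$ by (1) and Theorem \ref{Sum}. This proves the first assertion.

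For the second, only composite knots $K_1\#K_2$ remain. If both summands have bridge number two, the sum has bridge number three. Otherwise one summand has net rank at least $3$, and Theorem \ref{Sum} gives $\nr(K_1\#K_2)\geq4$.
\end{proof}

\subsection{Sharpness}

Recall that $P$ is a plat pattern if cutting $(V,P)$ along some meridian disk gives a ball with $w(P)$ arcs which are simultaneously parallel to the boundary. We call $P$ a \textit{two-bridge pattern} if it is one component of a non-split two-bridge link and $V$ is the exterior of the other.

\begin{lem}\label{Plat}
Closed braids and two-bridge patterns are plat patterns.
\end{lem}
\begin{proof}
The wrapping number of a closed braid is its number of strands, for homological reasons, and a braid is a trivial tangle.

A non-split two-bridge link with two components has a diagram in Conway form $C(2a_1,2b_1,\dots,2b_{n-1},2a_n)$ with all entries nonzero. Here $P$ has one maximum and one minimum. Its two strands twist around each other in the regions $2b_i$. In the region $2a_i$, one of them winds $a_i$ times around a strand of the other component. Straighten that component to a vertical axis. A half-plane bounded by the axis gives a meridian disk of $V$ which meets $P$ in $w'=\sum|a_i|$ points.

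The Alexander polynomial of the link has breadth $w'-1$ in each variable \cite{Ka}. The Alexander norm is at most the Thurston norm \cite{McM}. Applied to a meridian disk with $w(P)$ punctures, this gives $w'-1\leq w(P)-1$. So our disk realizes the wrapping number.

Cut along the half-plane. The resulting tangle has one interior maximum. From there one strand descends to the boundary before any twisting occurs, so the maximum is removed by sliding that endpoint upwards. Now slide all endpoints up along the boundary to the top, which creates only minima. Every arc then has one minimum and no maximum, so the tangle is trivial.
\end{proof}

\begin{prop}\label{Closure}
If $K_1,K_2$ are sharp, then so is $K_1\#K_2$. If $K$ is nontrivial and sharp, and $P$ is a plat pattern, then $P(K)$ is sharp and
$$\mr(P(K))=b(P(K))=w(P)\,b(K).$$
\end{prop}
\begin{proof}
The first assertion follows from Theorem \ref{Sum} and $b(K_1\#K_2)\leq b(K_1)+b(K_2)-1$.

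For the second, put $K$ in a position with $b(K)$ maxima. Arrange that the satellite consists of $w=w(P)$ parallel strands, except inside the tube around one upper bridge of $K$. That tube holds the trivial tangle, together with any twisting due to the framing. Adding a thickened bridge disk to the tube gives a dome with a horizontal floor, in which the tangle is still trivial. The tangle can therefore be isotoped inside the dome, fixing its endpoints, until it has exactly $w$ maxima. Each other maximum of $K$ contributes $w$ more. By Theorem \ref{Satellite},
$$w\,b(K)=w\,\nr(K)\leq\nr(P(K))\leq\mr(P(K))\leq b(P(K))\leq w\,b(K).$$
\end{proof}

This completes the proofs of Theorems \ref{IntroA} and \ref{IntroB}.

\begin{proof}[Proof of Corollary \ref{IntroC}]
The first sentence of (1) follows from Theorem \ref{IntroB} by induction. Every satellite knot of tunnel number one is a satellite of a nontrivial torus knot with a two-bridge pattern \cite{MS}, so the second follows from Lemma \ref{Plat}. Part (2) combines Theorem \ref{Satellite} with the first assertion of Proposition \ref{Small}. Part (3) follows from the second assertion of Proposition \ref{Small}.
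\end{proof}

\begin{rmk}
Reflection representations of Coxeter groups give augmentations with $\mu=-1$, which are not admissible. We do not know whether all the knots treated in \cite{BBK} are sharp.
\end{rmk}

\end{document}
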